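# Onset time of the Rabi doublet in the time-resolved physical spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when the Rabi doublet first appears in the time-resolved physical spectrum of an emitter coupled to a cavity. Numerical work on the resonant, dephasing-free system has shown that the doublet is absent during the first peak of the Rabi oscillation. We prove a general form of this rule for arbitrary detuning, pure dephasing and Fano interference, and for every spectrometer with a nonnegative response. For the resonant system and the standard Lorentzian spectrometer, we then show that the doublet stays absent for a strictly longer time. This time is the first root of an elementary equation. It is the exact onset without dephasing and a lower bound with dephasing. It decreases as the resolution becomes poorer, and it reaches the end of the first peak only at infinite bandwidth. Without dephasing, we also obtain the necessary and sufficient condition for a doublet to appear at all.

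## I. Introduction

The vacuum Rabi doublet and the vacuum Rabi oscillation are the two standard signatures of strong coupling in cavity quantum electrodynamics (cQED) [1,2]. The time-resolved physical spectrum (TRPS) of Eberly and Wódkiewicz [3] contains both. For light radiated by a system operator $\hat O$ from time zero onward, it reads

$$
S(\nu,t)=\frac1{2\pi}\int_0^t\!ds\int_0^t\!ds'\,h(t-s)h(t-s')\,e^{i\nu(s'-s)}\langle \hat O^\dagger(s)\hat O(s')\rangle. \tag{1}
$$

Here $h$ is the response of the spectrometer. A Lorentzian spectrometer of resolution $\delta_s$ has $h(\tau)=\sqrt{\delta_s}\,e^{-\delta_s\tau/2}$.

Yamaguchi, Lyasota, Yuge and Ota [4] evaluated Eq. (1) for an initially excited two-level system (TLS) in a cavity. From numerical results at resonance, without dephasing and for three resolutions, they concluded that no doublet is visible during the first peak of the Rabi oscillation. They explained this by requiring the correlation function to complete one period within the observation window. Similar delays have since been found for quantum beats [5] and coupled cavities [6], and closed forms of the TRPS have been used to follow spectral combs in multimode cavities [7].

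A closely related effect occurs in photoelectron spectroscopy. Nandi *et al.* [8] found in their model that the Autler–Townes doublet emerges between 1 and 3/2 Rabi periods. Olofsson and Dahlström [9] attributed the delay to the first sign change of the Rabi amplitude and identified the time of full contrast. To our knowledge, however, the onset time itself has not been determined, and no exclusion rule has been proved in the presence of dephasing and detuning.

In this paper, we first turn the sign-change idea into an exclusion rule for the whole parameter range of the model of Ref. [4]. We then find the exact onset time. Its equation is the curvature criterion of Sparrow [10], which is only a local test at the line center. Our main task is to prove that no other frequency overtakes the center earlier. All results are analytical, and the quoted numbers are values or roots of the formulas given.

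## II. Formulations

We use the model of Ref. [4] with $\hbar=1$,

$$
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\sum_{\mu,\mu'}\gamma_{\mu\mu'}\Big(\hat O_{\mu'}\hat\rho\hat O_\mu^\dagger-\tfrac12\{\hat O_\mu^\dagger\hat O_{\mu'},\hat\rho\}\Big)+\gamma_{\rm ph}\big(2\hat n\hat\rho\hat n-\{\hat n,\hat\rho\}\big). \tag{2}
$$

Here $\hat O_\sigma=\hat\sigma_-$, $\hat O_a=\hat a$, $\hat n=\hat\sigma_+\hat\sigma_-$, and

$$
\hat H=\omega_{21}\hat n+\omega_c\hat a^\dagger\hat a+g\hat\sigma_+\hat a+g^*\hat a^\dagger\hat\sigma_- .
$$

The emission rates are $\gamma_{\sigma\sigma}=\gamma$ and $\gamma_{aa}=\kappa$, and $\gamma_{\rm ph}$ is the pure dephasing rate. Fano interference enters through $\gamma_{\sigma a}=\gamma_{a\sigma}^*=\gamma_F=e^{i\theta}\sqrt{\eta\gamma\kappa}$, with $0\le\eta\le1$. Initially the TLS is excited and the cavity is empty.

We consider any emission channel $\hat O=c_\sigma\hat\sigma_-+c_a\hat a$. The cavity light has $c_\sigma=0$ and the TLS light has $c_a=0$. Diagonalizing $\gamma_{\mu\mu'}$ expresses the total spectrum as a sum over at most two such channels. We define

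$$
\omega_0=\frac{\omega_{21}+\omega_c}{2},\qquad \Gamma=\frac{\kappa+\gamma}{4}+\frac{\gamma_{\rm ph}}2,\qquad d=\frac{\kappa-\gamma}{4}-\frac{\gamma_{\rm ph}}2+i\frac{\omega_c-\omega_{21}}2,
$$

together with $g_\pm=g\pm i\gamma_F/2$ and $\Omega^2=g_-g_+^*-d^2$. We write $\Omega=\Omega_r+i\Omega_i$ with $\Omega_r\ge0$. The polariton frequencies are $\omega_0\pm\Omega_r$, and the Rabi period is $\pi/\Omega_r$. The amplitude of the channel is

$$
\varphi(s)=e^{-\Gamma s}\Big[c_\sigma\cos\Omega s+(c_\sigma d-ic_ag_+^*)\frac{\sin\Omega s}{\Omega}\Big], \tag{3}
$$

which we assume is not identically zero.

As shown in Appendix A, Eq. (1) can be written exactly as

$$
S(\omega_0+y,t)=S_0(y,t)+2\gamma_{\rm ph}\int_0^t du\,p(u)\,S_0(y,t-u), \tag{4}
$$

$$
S_0(y,t)=\frac1{2\pi}\Big|\int_0^t ds\,h(t-s)\varphi(s)e^{iys}\Big|^2, \tag{5}
$$

where $p(u)=\langle\hat n\rangle_u\ge0$. Equation (4) is a quantum-jump decomposition [11]; see Refs. [12] for related treatments of dephased single photons. Each dephasing event restarts the emission, so dephasing only adds younger copies of $S_0$ with positive weights.

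To define a doublet, we introduce the contrast

$$
C(y,t)=\tfrac12\big[S(\omega_0+y,t)+S(\omega_0-y,t)\big]-S(\omega_0,t). \tag{6}
$$

We say that there is *no doublet* at time $t$ if $C(y,t)\le0$ for every real $y$. For a symmetric spectrum, this means exactly that the center is a highest point, so the weak satellites found in Ref. [4] do not count as a doublet. For an asymmetric spectrum, it means that even the average over two mirror frequencies, such as the two polariton frequencies, does not exceed the central value. A single displaced line can violate this condition. Statements of optimality for asymmetric spectra therefore refer only to the test (6).

## III. Analytical results

Our first result is an exclusion rule that does not depend on the spectrometer. Define

$$
T=\sup\{t:\ \mathrm{Re}[\varphi^*(s)\varphi(s')]\ge0\ \text{ for all } s,s'\in[0,t]\}. \tag{7}
$$

**Result I.** *For all parameters of Eq. (2), every channel and every response $h\ge0$, there is no doublet for $t\le T$.*

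Indeed, the contrast of $S_0$ is

$$
-\frac1{2\pi}\int_0^t\!ds\int_0^t\!ds'\,h(t-s)h(t-s')\,\mathrm{Re}[\varphi^*(s)\varphi(s')]\,[1-\cos y(s-s')].
$$

This is nonpositive for $t\le T$. The same then holds for every term in Eq. (4), which proves the claim.

The threshold $T$ is evaluated in Appendix A. For the cavity light, $T_a=\infty$ if $\Omega_r=0$. Otherwise, $T_a$ is the unique solution of

$$
\Omega_r\tan\Omega_rT_a=-\Omega_i\tanh\Omega_iT_a,\qquad \frac\pi2<\Omega_rT_a\le\pi, \tag{8}
$$

and it obeys $\pi\Omega_r/|\Omega|^2\le T_a\le\pi/\Omega_r$. At resonance, with $\eta=0$ and $|g|>|d|$, the cavity and TLS thresholds are

$$
T_a=\frac\pi\Omega,\qquad T_\sigma=\frac1\Omega\arccos\Big(-\frac{d}{|g|}\Big). \tag{9}
$$

Equations (8) and (9) are optimal for every $\gamma_{\rm ph}$: immediately after these times, some response $h\ge0$ gives $C>0$.

For $\gamma_{\rm ph}=0$, the times (9) are the ends of the first peaks of the cavity and TLS populations. The rule of Ref. [4] is thus a special case of Result I. With dephasing, the relevant times are the zeros of $\varphi$ rather than the minima of the populations. Appendix A also extends the rule to a time-dependent coupling.

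A given spectrometer need not show a doublet as early as $T$. We therefore turn to the Lorentzian response. We assume that $\Omega>0$ and that

$$
\varphi(s)\propto e^{-\Gamma s}\sin\Omega(T-s),\qquad 0<\Omega T\le\pi. \tag{10}
$$

This covers both channels in the setting of Eq. (9). It also covers the cavity light at any detuning when $\eta=0$ and $\kappa=\gamma+2\gamma_{\rm ph}$.

In units where $\Omega=1$, Eq. (5) becomes $S_0\propto e^{-\delta_st}|F(y,t)|^2$, with

$$
F(y,t)=\int_0^t f(s)e^{iys}ds,\qquad f(s)=e^{\lambda s}\sin(T-s),\qquad \lambda=\frac{\delta_s/2-\Gamma}{\Omega}. \tag{11}
$$

Explicitly, $F=M(\lambda+iy)$, where

$$
M(z)=\frac{e^{zt}\,[\cos(t-T)-z\sin(t-T)]-\cos T-z\sin T}{1+z^2}. \tag{12}
$$

In terms of the moments $m_n=\int_0^ts^nf\,ds=M^{(n)}(\lambda)$, we have $|F|^2=m_0^2+Dy^2+O(y^4)$, with

$$
D(t)=m_1^2-m_0m_2=M'(\lambda)^2-M(\lambda)M''(\lambda). \tag{13}
$$

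Our main result is that this elementary function decides the onset.

**Result II.** *Assume Eq. (10) and a Lorentzian spectrometer, and set $\Omega=1$. Statements (a)–(c) hold for $\gamma_{\rm ph}=0$.*

*(a) For $0<t\le T+\pi$, a doublet is present if and only if $D(t)>0$.*

*(b) There is a number $\lambda_c(T)<0$ such that no doublet appears at any time if $\lambda\le\lambda_c$. If $\lambda>\lambda_c$, the first positive zero $t_*$ of $D$ satisfies*

$$
T<t_*<T+\pi. \tag{14}
$$

*There is then no doublet for $t\le t_*$. Immediately afterward, the line splits into two maxima whose separation grows as $\sqrt{t-t_*}$.*

*(c) The onset time $t_*$ is strictly decreasing in $\lambda$, and*

$$
t_*=T+\frac{2-\sqrt2}{\lambda}+o(\lambda^{-1})\qquad(\lambda\to\infty). \tag{15}
$$

*(d) For any $\gamma_{\rm ph}>0$, both exclusion statements in (b) remain valid, with $\Gamma$, $\Omega$ and $T$ evaluated at that $\gamma_{\rm ph}$. If $\lambda>\lambda_c$ at $\gamma_{\rm ph}=0$, the onset is $t_*+O(\gamma_{\rm ph})$ for weak dephasing.*

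Part (a) is proved in Appendix B, and the other parts in Appendix C.

We now restore $\Omega$ and discuss the consequences, taking $\gamma_{\rm ph}=0$. The simplest case is $\delta_s=2\Gamma$, that is, $\lambda=0$. For the cavity light, $x=\Omega t_*$ then solves

$$
x^2\cos x-2x\sin x+\sin^2x+2(1-\cos x)^2=0,\qquad x\simeq3.797. \tag{16}
$$

The doublet is thus absent for 1.209 Rabi periods, which is 21% longer than the first peak. This value lies in the range reported in Ref. [8]. For the TLS light with $d=0$ and $\lambda=0$, the equation is $(1-\cos x)^2+2\sin^2x=2x\sin x$. Its root $x\simeq1.975$ exceeds $\Omega T_\sigma=\pi/2$ by 26%.

For the parameters of Fig. 1 of Ref. [4], namely $|g|=100\ \mu$eV, $\kappa=50\ \mu$eV and $\gamma=0.05\ \mu$eV, the first cavity peak ends at $T_a=20.8$ ps. Equation (13) gives the following onsets for the cavity light.

| $\delta_s$ ($\mu$eV) | $\lambda$ | $\Omega t_*$ | $t_*$ (ps) |
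|---|---|---|---|
| 5 | −0.101 | 3.85 | 25.5 |
| 150 | 0.630 | 3.59 | 23.8 |
| 500 | 2.394 | 3.36 | 22.3 |

Equation (14) also shows that the correlation function need not complete its period $2\pi/\Omega$. If a doublet appears at all, it appears before that time, and it can be pronounced well before it. For the cavity light at $\lambda=0$ and $\Omega t=3\pi/2$, Eq. (11) gives

$$
\frac{S(\omega_0\pm\Omega,t)}{S(\omega_0,t)}=\frac14+\frac{9\pi^2}{16}\simeq5.8 .
$$

By (c), a poorer resolution brings the splitting forward. A broadband spectrometer forgets most of the first peak, so less amplitude of the opposite sign is needed to cancel it at the line center. Such a splitting must be interpreted with care. For $\delta_s\gg\Omega,\Gamma$, it is faint and short-lived, and its width is set by $\delta_s$ rather than $\Omega$ (Appendix C).

In the opposite regime of strong damping, (b) decides whether the line ever splits. For the cavity light, $\lambda_c$ is the negative root of

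$$
\pi^2(1+\lambda^2)^2=2(\lambda^2-1)\sinh^2\pi\lambda,\qquad \lambda_c\simeq-1.056. \tag{17}
$$

A cavity doublet therefore occurs at some time if and only if $\Gamma-\delta_s/2<|\lambda_c|\,\Omega$.

Finally, Fano interference shows why the exclusion rule must refer to the detected amplitude rather than to the populations. Take resonance, $g=i|g|$, $|g|>\Gamma$, $\eta=1$ and $\theta=0$. The total emission is then the single channel $\sqrt\gamma\,\hat\sigma_-+\sqrt\kappa\,\hat a$. Its amplitude has the form (10), with

$$
\tan\Omega T=\frac{\Omega}{|g|\sqrt{\kappa/\gamma}+\Gamma}.
$$

For $\lambda\ge0$ we have $m_0(2T)\le0$, whereas $m_0>0$ up to $t_*$ (Appendix C). Hence $t_*<2T<2\sqrt{\gamma/\kappa}/|g|$. For the rates above, this bound is about 2% of a Rabi period. The total spectrum thus splits, by interference, deep inside the first peaks of both populations.

## IV. Conclusions and outlook

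We have proved that a doublet cannot appear until two values of the emitted amplitude differ in phase by more than $\pi/2$. This holds for any detuning, dephasing and Fano interference, and for any nonnegative spectrometer response. For the resonant system with a Lorentzian spectrometer, we have replaced the first-peak rule of Ref. [4] by a strictly longer exclusion interval. Without dephasing, this interval is exact at every resolution.

For a Lorentzian spectrometer with strong dephasing or complex $\Omega$, we have obtained only lower bounds on the onset. The exact time in those cases remains open. Since Result II uses only the form (10), it also applies to other spectra generated by a damped Rabi amplitude, including the resonant flat-top Autler–Townes problem with a single ionization path [8,9].

## Appendix A: The correlation function and the threshold time

Let $|0\rangle$ be the ground state, $|\sigma\rangle=\hat\sigma_+|0\rangle$ and $|a\rangle=\hat a^\dagger|0\rangle$. By Eq. (2), the one-excitation block $\varrho$ of the density operator obeys

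$$
\dot\varrho=B\varrho+\varrho B^\dagger+2\gamma_{\rm ph}\,p(t)\,|\sigma\rangle\langle\sigma|,\qquad
B=-(i\omega_0+\Gamma)+\begin{pmatrix}d&-ig_-\\-ig_+^*&-d\end{pmatrix}.
$$

With $|\psi_s\rangle=e^{Bs}|\sigma\rangle$, its solution satisfies

$$
\varrho(s)=|\psi_s\rangle\langle\psi_s|+2\gamma_{\rm ph}\int_0^sdu\,p(u)|\psi_{s-u}\rangle\langle\psi_{s-u}|.
$$

The traceless part of $B$ squares to $-\Omega^2$, so $\langle0|\hat O|\psi_s\rangle=e^{-i\omega_0s}\varphi(s)$.

For a one-excitation vector $|v\rangle$, Eq. (2) evolves $|v\rangle\langle0|$ into $e^{B\tau}|v\rangle\langle0|$. The quantum regression theorem therefore gives, for $s'\ge s$,

$$
\langle\hat O^\dagger(s)\hat O(s')\rangle=\langle0|\hat O\,e^{B(s'-s)}\varrho(s)\hat O^\dagger|0\rangle .
$$

Inserting $\varrho(s)$, we obtain

$$
e^{i\omega_0(s'-s)}\langle\hat O^\dagger(s)\hat O(s')\rangle=\varphi^*(s)\varphi(s')+2\gamma_{\rm ph}\int_0^{\min(s,s')}\!du\,p(u)\varphi^*(s-u)\varphi(s'-u). \tag{A1}
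$$

By complex conjugation, this holds for either time order. Substituting it into Eq. (1) and shifting $s$ and $s'$ by $u$ yields Eq. (4).

To evaluate $T$, let $\chi=\sin(\Omega s)/\Omega$ for the cavity and $\chi=\cos\Omega s+(d/\Omega)\sin\Omega s$ for the TLS. In both cases $\varphi\propto e^{-\Gamma s}\chi$, and the phase of $\chi$ starts at zero. If $\chi$ is real, $T$ is its first positive zero. Otherwise, consider

$$
J=\mathrm{Im}(\chi^*\chi')=|\chi|^2(\arg\chi)',\qquad J'=-\mathrm{Im}(\Omega^2)|\chi|^2 .
$$

For the cavity, $J(0)=0$, so $J$ has a fixed nonzero sign for $s>0$. For the TLS with $\eta=0$, we find $J=\mathrm{Im}\,d\,[1+2\,\mathrm{Re}\,d\int_0^s|\chi|^2]$, which has a fixed sign if $\mathrm{Re}\,d\ge0$. In these cases the phase is strictly monotonic, and $T$ is the first positive zero of $\mathrm{Re}\,\chi$.

For the cavity,

$$
|\Omega|^2\,\mathrm{Re}\,\chi=\Omega_r\sin\Omega_rs\,\cosh\Omega_is+\Omega_i\cos\Omega_rs\,\sinh\Omega_is .
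$$

This gives Eq. (8). The lower bound on $T_a$ follows from

$$
\pi-\Omega_rT_a\le\tan(\pi-\Omega_rT_a)\le\Omega_i^2T_a/\Omega_r .
$$

Equation (9) is the case of real $\chi$.

In all these cases, $\mathrm{Re}\,\chi(t)<0$ for $t$ slightly above a finite $T$. Write $\varphi=c\,e^{-\Gamma s}\chi$, and let $j=1$ for the cavity and $j=0$ for the TLS. At $s=\epsilon$ and $s'=t$, the right side of Eq. (A1) is

$$
|c|^2\epsilon^j\,[e^{-\Gamma t}\chi(t)+O(\epsilon)].
$$

Its real part is negative for small $\epsilon$. A response made of two sufficiently narrow positive pulses, at delays $0$ and $t-\epsilon$, then gives $C>0$ at $y=\pi/(t-\epsilon)$. This proves optimality for every $\gamma_{\rm ph}$.

The exclusion rule also extends to time-dependent $|g|$ and rates, at resonance with $\eta=0$ and a fixed phase of $g$. Equation (A1) then holds with amplitudes restarted at time $u$. Up to constant phases and a common positive factor, the TLS and cavity envelopes are $\cos\vartheta$ and $\sin\vartheta$, where

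$$
\dot\vartheta=|g(t)|-d(t)\sin2\vartheta,\qquad \vartheta(0)=0 .
$$

A solution restarted from zero stays between $0$ and $\vartheta$, because $\dot\vartheta\ge0$ at zero and solutions cannot cross. Hence there is no TLS doublet before $\vartheta$ first exceeds $\pi/2$, and no cavity doublet before it first exceeds $\pi$.

## Appendix B: The curvature at the center and the global maximum

Here we prove Result II(a). For $t\le T$ we have $f\ge0$, so $D<0$ and there is no doublet. If $D>0$, the center is a strict local minimum and a doublet is present. With $L=t-T$, it remains to show that, for $T,L\in(0,\pi]$ and every real $\lambda$,

$$
D\le0\quad\Longrightarrow\quad|F(y,t)|<|m_0|\quad\text{for all }y>0. \tag{B1}
$$

Multiplying $f$ by a positive constant does not affect this statement. In this appendix we use $f(s)=e^{\lambda(s-t/2)}\sin(T-s)$.

**Step 1: the autocorrelation changes sign once.** Define

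$$
R(\tau)=\int_\tau^tf(s)f(s-\tau)\,ds=\int_{\tau/2}^{t-\tau/2}e^{\lambda(2w-t)}\Big[\sin^2(T-w)-\sin^2\frac\tau2\Big]dw .
$$

The reflection $s\to t-s$ exchanges $T$ and $L$, reverses $\lambda$, and preserves $R$. In this step we may therefore assume $T\ge L$.

For $0<\tau<L$, the last integrand decreases strictly with $\tau$. It is also nonnegative at both limits, which move inward. Hence $R$ is strictly decreasing on $[0,L]$.

For $\tau\ge L$, we have $R(\tau)=\int_0^t f(s)f_+(s-\tau)\,ds$, where $f_+$ equals $f$ on $(0,T)$ and vanishes elsewhere. In particular, $R\le0$ for $\tau\ge T$.

For $L\le\tau_1<\tau_2<T$, we use the standard variation-diminishing argument [13]. Since $f_+$ is log-concave, the ratio $r(s)=f_+(s-\tau_2)/f_+(s-\tau_1)$ is nondecreasing on $(\tau_1,t)$. Thus $f(s)[r(s)-r(T)]\le0$. Multiplying by $f_+(s-\tau_1)$ and integrating gives $R(\tau_2)\le r(T)R(\tau_1)$.

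Once $R$ is nonpositive, it therefore stays nonpositive. Since $R(0)>0$, there is a $\tau_0\in(0,t)$ with $R>0$ before $\tau_0$ and $R\le0$ after it.

**Step 2: frequencies with $yt\le2\pi$.** From $|F|^2=2\int_0^tR\cos y\tau\,d\tau$, we have $D=-\int_0^t\tau^2R\,d\tau$. The weight $W(\tau)=(1-\cos y\tau)/\tau^2$ is strictly decreasing on $(0,t]$. By Step 1,

$$
m_0^2-|F|^2=2\int_0^t\tau^2RW\,d\tau>-2W(\tau_0)D\ge0. \tag{B2}
$$

This proves Eq. (B1) for $0<yt\le2\pi$.

**Step 3: a lower bound on $|m_0|$.** Put $q=\max(1,\pi/t)$, so that $\pi\le qt\le2\pi$. For $u=T-s$ with $0\le s\le t$, we have

$$
\sin u\,\sin qu\ge q^{-1}\sin^2qu .
$$

This is trivial for $q=1$. For $q>1$, it holds because $\sin x/x$ decreases on $[0,\pi]$. Equation (B2) at $y=q$ then gives

$$
|m_0|\ge\int_0^tf(s)\sin[q(T-s)]\,ds\ge\frac1{2q}\Big[\int_{-t/2}^{t/2}e^{\lambda v}dv-\Big|\int_{-t/2}^{t/2}e^{(\lambda+2iq)v}dv\Big|\Big].
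$$

Let $\xi=|\lambda|t/2$ and $Y=\sinh\xi/\xi\ge1$. The first integral in the brackets is $tY$. The modulus of the second is $t[(\sinh^2\xi+\sin^2qt)/(\xi^2+q^2t^2)]^{1/2}$. Using $Y\ge1$ and $qt\ge\pi$, we obtain

$$
|m_0|\ge\frac{t\,\Phi}{2q},\qquad \Phi=Y(1-\sqrt Z),\qquad Z=\frac{\xi^2/\pi^2+\sin^2(qt)/(qt)^2}{\xi^2/\pi^2+1}. \tag{B3}
$$

Below we use three elementary bounds:

$$
\frac{\sin^2x}{x^2}\le\frac1{20}\ \ (x\ge\pi),\qquad x|\sin x|\le0.49\pi^2\ \ (\pi\le x\le2\pi),\qquad \frac{1-\cos x}{x}\le\frac34\ \ (x>0). \tag{B4}
$$

The actual maxima are about $0.0472$, $4.81$ and $0.725$, respectively. We claim that

$$
\Phi\ge0.7\quad\text{for all }t\le 2\pi,\qquad 12.5\,\Phi^2\ge1+2\xi\quad\text{for }t\le\pi. \tag{B5}
$$

The first claim is equivalent to $(1-Z)Y^2\ge1.4Y-0.49$. Since $Y\ge1+\xi^2/6$, we have $\xi^2/\pi^2\le0.61(Y-1)$. Equation (B4) then gives $1-Z\ge0.95/(0.39+0.61Y)$. It suffices that

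$$
0.096Y^2-0.2471Y+0.1911\ge0,
$$

which holds because the discriminant is negative.

For $\xi\le2.5$, the second claim follows from the first. For $\xi\ge2.5$, we use $qt=\pi$ and $Y\ge1+\xi^2/6+\xi^4/120$ to obtain

$$
\Phi\ge\frac{Y}{2(1+\xi^2/\pi^2)}\ge\frac{1+0.064\xi^2}{2}\ge0.7+0.16(\xi-2.5).
$$

Hence $12.5\,\Phi^2\ge6.125+2.8(\xi-2.5)\ge1+2\xi$.

**Step 4: frequencies with $yt>2\pi$.** With $z=\lambda+iy$, Eq. (12) gives

$$
(1+z^2)F=e^{\lambda t/2+iyt}(\cos L-z\sin L)-e^{-\lambda t/2}(\cos T+z\sin T).
$$

Set $x=yt$ and $Q(x)=|1+z^2|^2(m_0^2-|F|^2)/y^2$. We take the squared modulus and use $|1+z^2|^2=(1+\lambda^2)^2+2(\lambda^2-1)y^2+y^4$. This yields

$$
Q(x)=Q_0+\frac{m_0^2x^2}{t^2}+2(1-\cos x)\Big(\sin T\sin L+\frac{At^2}{x^2}\Big)+2t\sin t\,\frac{\sin x}{x}, \tag{B6}
$$

where $Q_0$ does not depend on $x$ and

$$
A=-(\cos T+\lambda\sin T)(\cos L-\lambda\sin L).
$$

We know that $Q(0)=-(1+\lambda^2)^2D\ge0$, and $Q(2\pi)\ge0$ by Step 2. We must show that $Q(x)>0$ for $x>2\pi$. Note that $\sin T\sin L\ge0$. There are three cases.

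(i) Suppose $t\ge\pi$ and $A\le0$. The functions $(1-\cos x)/x^2$ and $\sin x/x$ are largest at $x=0$, and both have nonpositive coefficients in Eq. (B6). Hence $Q(x)\ge Q(0)+m_0^2x^2/t^2>0$.

(ii) Suppose $t\ge\pi$ and $A>0$. Using $\sin x\le x-2\pi$, we find

$$
Q(x)-Q(2\pi)>(x-2\pi)\Big[\frac{4\pi m_0^2}{t^2}-\frac{t|\sin t|}{\pi}\Big].
$$

Equations (B3) and (B5) give $|m_0|\ge0.35\,t$. The bracket is therefore nonnegative by Eq. (B4).

(iii) Suppose $t<\pi$. Then $m_0^2\ge t^4\Phi^2/4\pi^2$ and $0\le2t\sin t\le4.1\,t^2\Phi^2$. Moreover,

$$
-A=\cos T\cos L+\lambda\sin(T-L)-\lambda^2\sin T\sin L\le1+2\xi\le12.5\,\Phi^2 .
$$

It follows that

$$
\frac{Q(x)-Q(2\pi)}{t^2\Phi^2}\ge\frac{x^2-4\pi^2}{4\pi^2}-\frac{25(1-\cos x)}{x^2}-\frac{4.1\max(0,-\sin x)}{x}.
$$

For $x\ge3\pi$, the right side exceeds $1.25-0.57-0.44>0$. For $x=2\pi+r$ with $0<r\le\pi$, the last term vanishes, and

$$
\frac{x^2(x^2-4\pi^2)}{4\pi^2}\ge r(4\pi+5r)>25(1-\cos r).
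$$

The final inequality follows from $1-\cos r\le r^2/2$ when $r\le3/2$, and from Eq. (B4) when $r\ge3/2$.

This completes the proof of Eq. (B1).

## Appendix C: Existence and properties of the onset time

Here we prove Result II(b)–(d), with $f$ as in Eq. (11). Consider the moment matrix

$$
\mathsf K(t)=\begin{pmatrix}m_0&m_1\\m_1&m_2\end{pmatrix},\qquad \det\mathsf K=-D .
$$

It is positive definite for $0<t\le T$. On $[T,T+\pi]$, it decreases as a quadratic form because $f\le0$. On the same interval $\int_0^t(s-T)f\,ds<0$, so $m_0$ and $m_1$ cannot both vanish. Hence $\mathsf K\ge0$ is equivalent there to $m_0>0$ and $D\le0$.

Suppose that $\mathsf K\ge0$ and $D=0$ at some $t\in(T,T+\pi]$. The first and second moments of $f$ about $s_0=m_1/m_0$ then vanish. Also $m_0(s_0-T)=\int_0^t(s-T)f\,ds<0$, so $s_0<T$. Differentiating $D=-\frac12\iint f(s)f(s')(s-s')^2\,ds\,ds'$ at such a point gives

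$$
\partial_tD=-m_0f(t)(t-s_0)^2,\qquad
\partial_\lambda D=-m_0\int_0^tf(s)(s-s_0)^2(s-T)\,ds>0. \tag{C1}
$$

The first derivative is positive for $t<T+\pi$.

**The critical value.** Consider the closed set of $\lambda$ for which $\mathsf K(T+\pi)\ge0$. It contains all sufficiently negative $\lambda$, because the moments are then asymptotic to those of a positive multiple of $e^{\lambda s}$ (or of $se^{\lambda s}$ if $T=\pi$). It does not contain $\lambda=0$, where $m_0=-1-\cos T\le0$. By Eq. (C1), each of its boundary points has members immediately to its left and none immediately to its right. The set is therefore a half-line $(-\infty,\lambda_c]$ with $\lambda_c<0$.

For the cavity light at $t=2\pi$, we have $M=(1-e^{2\pi z})/(1+z^2)$. The condition $(\ln M)''=0$ is Eq. (17).

**The case $\lambda>\lambda_c$.** There is a last time $t_*\in(T,T+\pi)$ at which $\mathsf K\ge0$, and $D(t_*)=0$. By Eq. (C1), this is the first zero of $D$, it is simple, and $dt_*/d\lambda<0$. Part (a) excludes a doublet for $t\le t_*$.

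At $t_*$, the center is the unique global maximum by Eq. (B1). The coefficient of $y^4$ in $|F|^2$ is then

$$
D_4=\frac1{12}\int_0^{t_*}\tau^4R\,d\tau=\frac1{12}\int_0^{t_*}\tau^2(\tau^2-\tau_0^2)R\,d\tau<0 .
$$

Furthermore, $F\to0$ as $|y|\to\infty$, uniformly for $t$ near $t_*$. The global maxima just after $t_*$ are therefore close to the center, at

$$
y^2\simeq \frac{\partial_tD(t_*)}{2|D_4|}\,(t-t_*).
$$

**The case $\lambda\le\lambda_c$.** Call a real function $k$ *center-dominated* if $|\int k\,e^{iys}ds|\le\int k\,ds$ for all $y$. Every nonnegative function has this property. It is preserved by sums, translations and positive multiples.

By Eq. (B1) and $m_0>0$, the restriction of $f$ to $[0,t]$ is center-dominated for each $t\le T+\pi$. Adding the nonnegative continuation of $f$ on $[T-\pi,0]$ shows that the full period $[T-\pi,T+\pi]$ is center-dominated. So is every later period, since $f(s+2\pi)=e^{2\pi\lambda}f(s)$.

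Every initial segment of such a period is either nonnegative, or equals the full period plus a nonnegative function. It is therefore center-dominated as well. Summing these pieces shows that there is no doublet at any time. This completes (b).

**The broadband limit.** Set $s=T+w/\lambda$ and $t=T+\ell/\lambda$. As $\lambda\to\infty$, the function $\lambda e^{-\lambda T}f$ tends to $-we^w$ and is bounded in modulus by $|w|e^w$. The rescaled moments therefore converge to the derivatives at $z=1$ of

$$
-\int_{-\infty}^{\ell}we^{zw}dw=e^{z\ell}\,\frac{1-z\ell}{z^2}. \tag{C2}
$$

The limiting value of $D$ is $e^{2\ell}[\ell^2-2(1-\ell)^2]$. The limiting moment matrix is thus positive definite for $0\le\ell<2-\sqrt2$ and indefinite just beyond. Together with the monotonicity of $\mathsf K$, this proves Eq. (15) and completes (c).

At $\ell=1$, Eq. (C2) gives the line shape $y^2/(\lambda^2+y^2)^2$. In physical units, its maxima lie at $y\simeq\pm\delta_s/2$. Their height is of order $\lambda^{-2}$ relative to the spectrum during the first peak.

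**Dephasing.** Each term of Eq. (4) is a nonnegative multiple of $|F(y,t')|^2$ with $t'\le t$. Both exclusion statements of (b) therefore carry over to every $\gamma_{\rm ph}$.

The curvature of the full spectrum at the center is a positive multiple of $D(t)+O(\gamma_{\rm ph})$, uniformly on bounded time intervals. Since $D$ crosses zero at $t_*$ with positive slope, this curvature becomes positive within a time $O(\gamma_{\rm ph})$ after $t_*$. This proves (d).
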